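\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\renewcommand{\hat}{\widehat}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dto}{\stackrel{d}{\to}}
\newcommand{\pto}{\stackrel{p}{\to}}
\allowdisplaybreaks

\begin{document}
\title{When Is The Two-Way Cluster-Robust $t$-Statistic\\ Asymptotically Standard Normal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two-way cluster-robust (TWCR) $t$-tests are usually justified by showing that the estimator is asymptotically gaussian. This leaves open whether they also work in other cases, because a random standard error can cancel a non-gaussian numerator. We settle the question for two-way fixed effects regressions with bounded regressors and separately exchangeable, dissociated errors. Four properties are equivalent: the TWCR $t$-statistic is asymptotically standard normal; the estimator is asymptotically gaussian; the standard error is asymptotically non-random; and the stable rank of the fitted score matrix diverges. The error distribution may change arbitrarily with the sample size and need not have any moments, and the two cluster counts may grow at any rates. The first two properties are also equivalent for a sample mean with arbitrary additive cluster effects and an independent, sign-symmetric interaction. These results are two-way counterparts of the theorem of Gin\'e, G\"otze and Mason on Student's statistic.
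\end{abstract}

\section{Introduction}

A researcher who reports the two-way cluster-robust (TWCR) standard error of \citet{CGM} and \citet{Thompson} relies on one claim: the resulting $t$-statistic is approximately standard normal. \citet{Menzel} showed that the claim can fail, because interactions between row and column shocks can make the estimator non-gaussian. \citet{CS} asked when the TWCR standard error can be used nonetheless. They proved that gaussianity returns, under fourth-moment conditions, when the interaction is spread over many factors.

A central limit theorem answers only part of that question. The test is based on a ratio, and a ratio can be standard normal when its numerator is not. This happens in two-way clustered data. In Menzel's product example, the non-gaussian sample mean divided by a \emph{one-way} clustered standard error is asymptotically standard normal \citep{DDG25}. Studentization also damps the effect of large observations, so one might hope that it protects the TWCR test against heavy tails. The exact scope of the test is a question about the ratio itself.

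For i.i.d.\ data this question has a classical answer. Confirming a conjecture of \citet{LMRS}, \citet{GGM} proved that Student's statistic is asymptotically standard normal if and only if the observations are centered and in the domain of attraction of the normal law.

This paper proves the corresponding theorem for the TWCR statistic in two-way fixed effects regressions. The statistic is asymptotically standard normal \emph{if and only if} the estimator is asymptotically gaussian. Both happen if and only if one observable number, the stable rank of the score matrix, diverges. The errors may form any triangular array of the latent-variable type used by \citet{CS}. We impose no moment, Lindeberg, symmetry or spectral condition on them. A second theorem gives the first equivalence for the sample mean with additive cluster effects and a symmetric interaction.

The proof makes use of a well-known defect of the TWCR variance estimate: it can be negative. We show that whenever unusually large clusters interact, the estimate is negative with non-vanishing probability. A valid test therefore has no such interactions. This leaves a family of limit laws that is small enough to analyze exactly.

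\medskip
{\bf Relation to the Literature:}
Sufficient conditions for gaussian inference under two-way clustering are given by \citet{DDG21}, \citet{Menzel}, \citet{CS}, \citet{Yap} and \citet{DLZZ}. \citet{DDG25} and \citet{HL} describe gaussian and non-gaussian regimes along drifting sequences. They and \citet{HLSW} propose alternative procedures. All of these papers assume at least two moments, whereas \citet{EJW} argue that scores with infinite variance are a practical concern in gravity models. We are not aware of an earlier converse for the TWCR statistic that is free of moment conditions.

For independent summands, the theorem of \citet{GGM} has been extended to triangular arrays by \citet{Mason} and \citet{LLSSX}. Those results concern a denominator that is a sum of squares of independent variables. The TWCR denominator is an indefinite quadratic form in dependent variables.

We borrow several ideas. The role of a small operator norm in the gaussianity of quadratic forms goes back to \citet{Hall} and \citet{deJong}. Our Lemma \ref{lem:light} is a weighted version of the limit theory in \citet{Menzel}, \citet{CS} and \citet{DDG25}. Sorting an array into large rows, large columns and isolated cells follows the theory of exchangeable random measures \citep[Chapter 9]{Kallenberg}. Lemma \ref{lem:rigid} adapts the comparison of second and fourth moments in \citet{GGM}. The main new ingredient is the negativity argument of Lemmas \ref{lem:steer} and \ref{lem:nointeraction}.

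\section{What Decides Whether The TWCR Test Works?}

We begin with an informal account. Regress the variable of interest on the controls and both sets of fixed effects, and call the residual $x_{it}$. Let $\hat u_{it}$ be the residual of the main regression. Collect the scores $x_{it}\hat u_{it}$ in an $N\times T$ matrix $\hat z$ and compute its stable rank,
\begin{equation}\label{eq:J}
\hat J=\frac{\text{sum of the squared entries of }\hat z}{\text{square of the largest singular value of }\hat z}.
\end{equation}
The TWCR $t$-statistic is asymptotically standard normal exactly when $\hat J$ diverges in probability.

One may read $\hat J$ as an effective number of factors in which a dominant unit, period or cell also counts as a factor. Table \ref{tab:cases} separates the roles of the errors and the regressor. There, ``dominant'' means carrying a non-vanishing share of the sum of squares with non-vanishing probability. The regressor of a difference-in-differences design consists of one factor. A regressor randomized cell by cell has no dominant factor.

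\begin{table}[h]
\centering
\begin{tabular}{cccc}
\hline\hline
Dominant Unit or Period & Dominant Factor & Dominant Factor & Is The TWCR\\
in $\hat u$ & in $\hat u$ & in $x$ & Test Valid?\\
\hline
Present & Either & Either & No\\
Absent & Present & Present & No\\
Absent & Present & Absent & Yes\\
Absent & Absent & Either & Yes\\
\hline\hline
\end{tabular}
\caption{An informal reading of Corollary \ref{cor:split}.}\label{tab:cases}
\end{table}

\section{The Main Result}

Everything may depend on an index $n$, and $N\wedge T\to\infty$ as $n\to\infty$. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_\op$ for the operator norm, and $\circ$ for the entrywise product. The matrix $\ddot M$ is $M$ after removing row and column means. The TWCR form of a matrix $z$ is
\[
\cV(z)=\sum_{i}\Big(\sum_t z_{it}\Big)^2+\sum_t\Big(\sum_i z_{it}\Big)^2-\sum_{i,t}z_{it}^2 .
\]
Consider the regression
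\[
Y_{it}=X_{it}'\beta+\mu_i+\tilde\mu_t+u_{it},\qquad 1\le i\le N,\quad 1\le t\le T .
\]

\begin{assumption}\label{a:errors}
$u_{it}=f_n(\alpha_i,\gamma_t,\varepsilon_{it})$, where $f_n$ is real-valued and measurable, and $(\alpha_i)$, $(\gamma_t)$, $(\varepsilon_{it})$ are three independent i.i.d.\ families.
\end{assumption}

\begin{assumption}\label{a:design}
The regressors are non-random and of fixed dimension. The vectors $\ddot X_{it}$ are uniformly bounded, and the smallest eigenvalue of $(NT)^{-1}\sum_{i,t}\ddot X_{it}\ddot X_{it}'$ is bounded away from zero.
\end{assumption}

Assumption \ref{a:errors} is the Aldous--Hoover representation of a separately exchangeable, dissociated array \citep[Chapter 7]{Kallenberg}. Nothing else is required of $f_n$. Assumption \ref{a:design} does not restrict the pattern of the regressors. It covers simultaneous and staggered treatments and exposure designs. Random regressors that are independent of the errors are covered by conditioning.

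Let $\hat\beta_1$ be the least squares estimate of the first coefficient and $\hat u$ the residual matrix. Let $x$ be the residual of the first regressor on the other regressors and the fixed effects. Put
\[
\hat z=x\circ\hat u,\qquad \hat V=\frac{\cV(\hat z)}{\|x\|^4},\qquad
t_n=\frac{\hat\beta_1-\beta_1}{\hat V^{1/2}},\qquad
\hat J=\frac{\|\hat z\|^2}{\|\hat z\|_\op^2},\qquad
\kappa=\frac{\|x\|_\op^2}{\|x\|^2}.
\]
Thus $\hat V$ is the TWCR variance estimate. We set $t_n=\infty$ if $\hat V\le0$, and $\hat J=0$ if $\hat z=0$.

\begin{theorem}[Exact Scope of the TWCR Test]\label{thm:main}
Under Assumptions \ref{a:errors} and \ref{a:design}, the following are equivalent.
\begin{enumerate}
\item[(a)] $t_n\dto N(0,1)$.
\item[(b)] $(\hat\beta_1-\beta_1)/\sigma_n\dto N(0,1)$ for some constants $\sigma_n>0$.
\item[(c)] $\hat V/\sigma_n^2\pto1$ for some constants $\sigma_n>0$.
\item[(d)] $\hat J\pto\infty$.
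\end{enumerate}
When they hold, the same constants serve in (b) and (c).
\end{theorem}

\begin{corollary}\label{cor:split}
Conditions (a)--(d) hold if and only if $P(\hat u\ne0)\to1$ and
\[
\max_i\|\hat u_{i\cdot}\|^2+\max_t\|\hat u_{\cdot t}\|^2+\kappa\|\hat u\|_\op^2=o_p(\|\hat u\|^2).
\]
\end{corollary}

\begin{remark}
The theorem holds along every sequence of error distributions, so it is also a uniform statement. Over any class of such distributions, $t_n$ is uniformly asymptotically standard normal if and only if $\hat J$ diverges in probability uniformly. Condition (a) concerns the whole distribution of $t_n$. It does not rule out correct size at one isolated significance level when (d) fails. \qed
\end{remark}

\begin{remark}
The difficult direction starts from (a). We first find a scale at which the demeaned errors are bounded in probability. Otherwise a single cluster can dominate the sample, which creates an atom at $|t_n|=1$. At that scale there may still be large rows and columns, arriving in Poisson numbers and interacting in arbitrary ways. If they do interact, we plant $k$ large rows and tilt the columns so that the planted rows nearly cancel in the row sums and partly cancel in the column sums. The subtracted term in $\cV$ then exceeds the other two by an amount of order $k$. The planting and the tilting are contiguous changes of measure, so this contradicts (a). \qed
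\end{remark}

Fixed effects remove the additive part of the errors, so Theorem \ref{thm:main} concerns the degenerate regime, in which gaussianity is in doubt. The next result restores the additive part. Let
\begin{equation}\label{eq:mean}
D_{it}=\theta+a_i+\tilde a_t+e_{it}.
\end{equation}
Let $\hat\theta$ be the sample mean and $\hat V_\theta=(NT)^{-2}\cV\big((D_{it}-\hat\theta)_{it}\big)$.

\begin{assumption}\label{a:mean}
The families $(a_i)$ and $(\tilde a_t)$ are each i.i.d., and $e$ has the form in Assumption \ref{a:errors}. The three are independent. The law of $e$ is unchanged when any row or column is multiplied by $-1$.
\end{assumption}

This includes the factor model of \citet[Section 2]{CS} with independent components, symmetric interactive factors and symmetric noise. The number of factors is arbitrary. The additive effects need not be symmetric or integrable.

\begin{theorem}[Sample Means]\label{thm:mean}
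Under Assumption \ref{a:mean}, $(\hat\theta-\theta)/\hat V_\theta^{1/2}\dto N(0,1)$ if and only if $(\hat\theta-\theta)/\sigma_n\dto N(0,1)$ for some constants $\sigma_n>0$. In that case $\hat V_\theta/\sigma_n^2\pto1$.
\end{theorem}

\section{Illustrations}

In these examples, the balanced design is $x_{it}=p_iq_t$, where $p$ and $q$ are vectors of signs that sum to zero. It is the difference-in-differences design with half the units treated for half the periods. In each case condition (b) can be checked directly from $S=(NT)^{-1/2}\sum_{i,t}x_{it}u_{it}$.

\begin{example}[One factor]
Let $u_{it}=\alpha_i\gamma_t+\varepsilon_{it}$ with standard normal components. In the balanced design $S$ is distributed as $\xi\zeta+\xi_0$ for independent standard normals $\xi,\zeta,\xi_0$. The test is therefore invalid, despite the idiosyncratic noise. With the same errors and any design with $\kappa\to0$, the singular value decomposition of $x$ shows that (b) holds, and the test is valid. \qed
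\end{example}

\begin{example}[Infinite variance]
Let the errors be i.i.d.\ and symmetric with $P(|u_{11}|>y)\sim y^{-r}$, and take the balanced design. The test is valid for $r=2$, although the variance is infinite. It is invalid for $r<2$. \qed
\end{example}

\begin{example}[Rare volatile units]
Let $u_{it}=\alpha_i\varepsilon_{it}$ with standard normal $\varepsilon_{it}$. Let $\alpha_i=\sqrt N$ with probability $1/N$ and $\alpha_i=1$ otherwise. The error variance is bounded and there is no common factor. In the balanced design the limit of $S$ is a normal mixture whose variance is one plus a Poisson variable. Studentization does not repair this, and the test is invalid. \qed
\end{example}

\section{Discussions}

Table \ref{tab:literature} places the results among earlier ones. In our two models, asymptotic gaussianity of the estimator is exactly what the TWCR test needs. It implies consistency of the standard error with no further condition, and the test is never valid without it.

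\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\hline\hline
Setting & Moments & Conclusion & Reference\\
\hline
I.i.d.\ mean & None & Necessary and sufficient & \citet{GGM}\\
Non-degenerate two-way mean & Second & Sufficient & \citet{DDG21}\\
Many-factor two-way mean & Fourth & Sufficient & \citet{CS}\\
Two-way fixed effects & None & Necessary and sufficient & Theorem \ref{thm:main}\\
Two-way mean, Assumption \ref{a:mean} & None & Necessary and sufficient & Theorem \ref{thm:mean}\\
\hline\hline
\end{tabular}
\caption{Conditions for gaussian inference.}\label{tab:literature}
\end{table}

The results suggest reporting $\hat J$ next to the TWCR standard error of a fixed effects coefficient. It requires one singular value and no tuning parameter. The theorem is asymptotic and does not supply a finite-sample cutoff.

Two limits of the results should be stated. First, dissociation cannot be dropped. Multiplying i.i.d.\ normal errors by a common random scale preserves (a) and destroys (b). Second, we have not proved the converse for the sample mean of a general two-way array, whose interaction may be asymmetric or dependent on the additive effects. Our negativity argument needs the row sums to stay centered when the column distribution is tilted. Fixed effects and sign symmetry each guarantee this. The general case remains open.

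\appendix
\section*{Appendix}

\section{Auxiliary Results}

An \emph{array} is an $N\times T$ matrix of the form in Assumption \ref{a:errors}. We call $\alpha_i$ and $\gamma_t$ its row and column \emph{types}. A \emph{line} is a row or a column. The letters $c,C$ denote positive constants that do not depend on $n$. For a sequence of events, ``with positive probability'' means with probability bounded away from zero along the subsequence at hand.

After rescaling the first regressor, Assumption \ref{a:design} gives
\[
\max_{i,t}|x_{it}|\le C_x,\qquad x\one=0,\qquad x'\one=0,\qquad \|x\|^2=NT .
\]
These conditions are symmetric in rows and columns, so every result below has a transposed version. For a matrix $M$, put
\[
r(M)=(x\circ M)\one,\qquad \tilde r(M)=(x\circ M)'\one,\qquad s(M)=\one'r(M),\qquad v(M)=\cV(x\circ M).
\]
Let $M^*$ be $M$ with everything outside its largest line set to zero, ties being broken at random. Note that $v(M^*)=s(M^*)^2$.

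\subsection{Scale and centering}

\begin{lemma}\label{lem:perm}
Let $M$ be a fixed matrix with its rows and columns permuted independently and uniformly. Then
\begin{enumerate}
\item[(i)] $E[s(M)^2+\|r(M)\|^2+\|\tilde r(M)\|^2]\le C\|M\|^2$;
\item[(ii)] $P(|s(M)|\ge c\|\ddot M\|)\ge c$ and $P(\|x\circ M\|\ge c\|M\|)\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be an $N\times N$ matrix with zero row and column sums, and let $\pi$ be a uniform permutation. Then
\begin{equation}\label{eq:comb}
E\Big(\sum_i a_{i\pi(i)}\Big)^2=\frac{\|a\|^2}{N-1},\qquad
E\Big(\sum_i a_{i\pi(i)}\Big)^4\le \frac{C\|a\|^4}{N^2}+\frac1N\sum_{i,j}a_{ij}^4 .
\end{equation}
For the second bound, expand and remove the distinctness constraints by inclusion--exclusion. A sum with an unrepeated index vanishes. Every other sum is at most $\|a\|^4$ in absolute value, and only the pattern with four equal row indices has a coefficient larger than $C/N^2$. In particular, if $g$ is bounded and sums to zero, then for every vector $y$
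\begin{equation}\label{eq:lin}
E\Big(\sum_i g_iy_{\pi(i)}\Big)^2\le C\|y\|^2,\qquad E\Big(\sum_i g_iy_{\pi(i)}\Big)^4\le C\|y\|^4 .
\end{equation}
This bounds $r$ and $\tilde r$. For $s(M)=s(\ddot M)$, condition on the column permutation and apply \eqref{eq:comb} to $a=x\ddot M'$. Averaging its entries over the column permutation by \eqref{eq:comb} and \eqref{eq:lin} gives
\[
Es(M)^2=\frac{NT\|\ddot M\|^2}{(N-1)(T-1)},\qquad Es(M)^4\le C\|\ddot M\|^4 .
\]
Finally, $\|x\circ M\|^2$ has mean $\|M\|^2$ and is at most $C_x^2\|M\|^2$. Part (ii) follows from the Paley--Zygmund inequality.
\end{proof}

We apply the lemma to exchangeable random matrices, conditionally on their permutation-invariant features. One consequence is used repeatedly. If $(M_1,M_2)$ is jointly exchangeable, $\|M_1\|=O_p(1)$ and $\|M_1-M_2\|=o_p(1)$, then the values of $s,r,\tilde r,v$ at $M_1$ and $M_2$ differ by $o_p(1)$.

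\begin{lemma}\label{lem:scale}
Let $u$ be an array, and let $m_n>0$ satisfy $P(\|\ddot u\|\le m_n)\ge1/2$. Suppose that $\|\ddot u\|/m_n$ is not tight. Then along a subsequence there are events of positive probability on which
\[
m_n=o(\|\ddot u\|),\quad \|\ddot u-\ddot u^*\|=o(\|\ddot u\|),\quad |s(\ddot u)|\ge c\|\ddot u\|,\quad v(\ddot u)=s(\ddot u)^2(1+o(1)).
\]
\end{lemma}

\begin{proof}
Take $m_n=1$. Along a subsequence, $P(\|\ddot u\|>\Lambda^4)\ge c$ for some $\Lambda=\Lambda_n\to\infty$. Form a second array by redrawing the row types and the noise. Form a third from the second by redrawing the column types and the noise. The first and third are independent. Hence, with positive probability, their demeaned norms are above $\Lambda^4$ and at most $1$, respectively. Compare the second with $\Lambda^2$ and transpose if necessary. We obtain $\ell\in\{1,\Lambda^2\}$ such that, for a set of column types $\gamma$ of positive probability,
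\[
P(\|\ddot u\|\le\ell\mid\gamma)\ge c,\qquad P(\|\ddot u\|>\Lambda^2\ell\mid\gamma)\ge c .
\]

Fix such a $\gamma$. The rows of $u/\ell$, each centered at its own mean, are i.i.d.\ vectors $A_i$, and $\|\ddot u\|^2/\ell^2=\sum_i\|A_i-\bar A\|^2$. The average over $j$ of $\sum_i\|A_i-A_j\|^2$ is twice this quantity. By exchangeability, Markov's inequality and conditioning on $A_1$, there is a point $A_0$ with
\begin{equation}\label{eq:center}
P\Big(\sum_{i\ge2}\|A_i-A_0\|^2\le4\Big)\ge c .
\end{equation}
Put $d_i=\|A_i-A_0\|^2$. Then $(E\exp(-d_1))^{N-1}\ge c$, so $NE[d_1\wedge1]\le C$ and $\sum_i d_i\wedge\Lambda^2=O_p(\Lambda^2)$. Since $\sum_i d_i>\Lambda^4$ with positive probability,
\begin{equation}\label{eq:outlier}
NP(\|A_1-A_0\|>\Lambda)\ge c .
\end{equation}
By \eqref{eq:center} and \eqref{eq:outlier}, with positive probability one $d_i$ exceeds $\Lambda^2$ while the others sum to at most $4$. This gives the first two claims, which define a permutation-invariant event. On that event, apply Lemma \ref{lem:perm}(i) to $\ddot u-\ddot u^*$ and to $\ddot u^*$, and Lemma \ref{lem:perm}(ii) to $\ddot u^*$. The last two claims follow on a sub-event of positive probability.
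\end{proof}

Call an array $e$ \emph{regular} if $\|e\|=O_p(1)$ and $\|e-\ddot e\|=o_p(1)$. Put
\[
\tau(y)=(-1)\vee(y\wedge1),\qquad \rho(\alpha_1)=TE[\tau(e_{11})^2\mid\alpha_1],\qquad \tilde\rho(\gamma_1)=NE[\tau(e_{11})^2\mid\gamma_1].
\]
Given the row types, the columns of $e$ are i.i.d.\ vectors $y\in\mathbb R^N$. We write $\Pi$ for their law and for integration against it.

\begin{lemma}\label{lem:regular}
\begin{enumerate}
\item[(i)] If $u$ is an array with $\|\ddot u\|=O_p(1)$, then, after enlarging the types, there is a regular array $e$ with $\ddot e=\ddot u$.
\item[(ii)] Let $e$ be regular. Then $\max_i\rho(\alpha_i)$ and $T\Pi(\|y\|^2\wedge1)$ are $O_p(1)$, and $NP(\rho>\delta)=O(1)$ for each $\delta>0$. If $\|e^*\|=o_p(1)$, then $\max_i\rho(\alpha_i)=o_p(1)$. If $\rho,\tilde\rho\le1$, then $NTE\tau(e_{11})^2=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Extend $u$ to a $2N\times2T$ array, and let $M$ be its demeaned version. We have
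\[
\|\ddot u\|^2=\frac1{4NT}\sum_{i,j,t,t'}(u_{it}-u_{it'}-u_{jt}+u_{jt'})^2 .
\]
All $2\times2$ submatrices of the extended array are covered by a bounded number of $N\times T$ submatrices. Hence $\|M\|=O_p(1)$.

To define $e_{it}$, subtract from $u_{it}$ the mean of row $i$ over the added columns and the mean of column $t$ over the added rows. Then add the mean of the block in which both indices are added. Thus $\ddot e=\ddot u$, and $e$ is unchanged if $M$ replaces $u$. The difference $e-\ddot u$ is composed of row, column and grand means of the four $N\times T$ blocks of $M$. The lines of $M$ sum to zero, so exchangeability and \eqref{eq:lin} give $\|e-\ddot u\|^2=O_p(1/N+1/T)$.

Now fix the added types, and the noise in the doubly added block, at values for which the conditional mean of $\|e-\ddot u\|\wedge1$ is at most its mean. Absorb the remaining added noise into the row and column types. Then $e$ is a regular array.

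(ii) A sum of independent $[0,1]$-valued variables with mean $m$ has variance at most $m$. It therefore exceeds $m/2$ with probability at least $\max\{1-4/m,\ m/(4+4m)\}$. Apply this, given the row types, to $\sum_t\tau(e_{it})^2$ and to $\sum_t\|e_{\cdot t}\|^2\wedge1$. This proves the $O_p$ and $o_p$ claims.

If $NP(\rho>\delta)\to\infty$ along a subsequence, the number of rows with $\rho>\delta$ diverges. With positive probability a fixed fraction of them have squared norm above $\delta/2$. This contradicts $\|e\|=O_p(1)$. Finally, if $\rho,\tilde\rho\le1$, the variance of the tight variable $\sum_{i,t}\tau(e_{it})^2$ is at most three times its mean. Its mean is therefore bounded.
\end{proof}

\subsection{Arrays without large lines}

Call a regular array \emph{light} if $|e_{it}|$, $\rho$ and $\tilde\rho$ are bounded by constants that tend to zero. Below, $\xi_0,\xi_1,\zeta_1,\xi_2,\zeta_2,\dots$ are independent standard normal variables.

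\begin{lemma}\label{lem:light}
Let $e$ be light. Then $\|e^*\|=o_p(1)$. Along a subsequence, there are $\sigma\ge0$ and $\lambda_1\ge\lambda_2\ge\dots\ge0$ such that $\|e\|^2$ and $\|x\circ e\|^2$ converge in probability to $\omega^2=\sigma^2+\sum_j\lambda_j^2<\infty$, and
\[
(s(e),v(e))\dto\Big(\sigma\xi_0+\sum_j\lambda_j\xi_j\zeta_j,\ \ \sigma^2+\sum_j\lambda_j^2(\xi_j^2+\zeta_j^2-1)\Big).
\]
Along this subsequence, the conditions $\lambda_1=0$, $\|x\circ e\|_\op=o_p(1)$ and $\kappa\|e\|_\op^2=o_p(1)$ are equivalent.
\end{lemma}

\begin{proof}
Put $w_{it}=e_{it}-E[e_{it}|\alpha_i]-E[e_{it}|\gamma_t]+Ee_{it}$. By Lemma \ref{lem:regular} we may assume that $NTEw_{11}^2\to\omega^2$, and also that $\kappa$ converges. We have $\ddot w=\ddot e$ and $E\|w-\ddot w\|^2\le(N+T)Ew_{11}^2\to0$. We may therefore replace $e$ by $w$. For some $\delta_n\to0$, each of $|w_{11}|$, $TE[w_{11}^2|\alpha_1]$ and $NE[w_{11}^2|\gamma_1]$ is at most $\delta_n$.

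Put $z=x\circ w$ and $R_i=\sum_tz_{it}$. Conditioning on a shared type shows that
\begin{equation}\label{eq:lyap}
Var(\|w\|^2)+Var(\|z\|^2)+\sum_iE\|w_{i\cdot}\|^4+\sum_tE\|w_{\cdot t}\|^4+\sum_iER_i^4\le C\delta_n .
\end{equation}
This proves the claims about $\|e^*\|$, $\|e\|$ and $\|x\circ e\|$.

Let $W$ be the integral operator with kernel $E[w_{11}|\alpha_1,\gamma_1]$. Let $H=x\otimes W$, which maps $\bigoplus_tL^2(\gamma_t)$ to $\bigoplus_iL^2(\alpha_i)$. Write $\lambda_{nj}$ for its singular values, and $(\phi_{ji}(\alpha_i))_i$ and $(\psi_{jt}(\gamma_t))_t$ for its singular vectors. Pass to a subsequence with $\lambda_{nj}\to\lambda_j$ for all $j$, and put $\sigma^2=\omega^2-\sum_j\lambda_j^2\ge0$. If $\lambda_j>0$, then $\phi_{ji}=\lambda_{nj}^{-1}\sum_tE[z_{it}\psi_{jt}|\alpha_i]$ is centered and uniformly $O(\delta_n^{1/2})$. The same holds for $\psi_{jt}$. Put $\xi_{nj}=\sum_i\phi_{ji}$ and $\zeta_{nj}=\sum_t\psi_{jt}$.

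Fix $J$ with $\lambda_J>0$, or $J=0$. Given $\gamma$, the rows are independent and centered, and $\sum_iE[\phi_{ji}R_i|\gamma]=\lambda_{nj}\zeta_{nj}$. Hence the remainder $s(w)-\sum_{j\le J}\lambda_{nj}\xi_{nj}\zeta_{nj}$ is conditionally uncorrelated with $\xi_{n1},\dots,\xi_{nJ}$. Its conditional variance is
\[
B_J=\sum_iE[R_i^2|\gamma]-\sum_{j\le J}\lambda_{nj}^2\zeta_{nj}^2 .
\]
Expand $B_J$ as a double sum over columns. The diagonal terms are independent and uniformly $O(\delta_n)$, and their absolute means have a bounded sum. Their total therefore has vanishing variance. The off-diagonal terms form a degenerate $U$-statistic whose kernel is that of $H^*H$ with its first $J$ eigenvalues removed. Thus
\[
EB_J\to\sigma^2+\sum_{j>J}\lambda_j^2,\qquad \limsup Var(B_J)\le2\limsup\sum_{j>J}\lambda_{nj}^4\le2\omega^2\lambda_{J+1}^2 .
\]
Apply Lyapunov's theorem to $(\zeta_{nj})_{j\le J}$. Apply it again, given $\gamma$, to $(\xi_{nj})_{j\le J}$ and the remainder. Letting $J$ increase gives the limit of $s(w)$, jointly with the $\xi_{nj}$ and $\zeta_{nj}$. By \eqref{eq:lyap},
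\[
\|r(w)\|^2=B_J+\sum_{j\le J}\lambda_{nj}^2\zeta_{nj}^2+o_p(1),
\]
so $\|r(w)\|^2$ converges jointly to $\sigma^2+\sum_j\lambda_j^2\zeta_j^2$. By transposition, $\|\tilde r(w)\|^2$ converges jointly to $\sigma^2+\sum_j\lambda_j^2\xi_j^2$. Subtracting $\omega^2$ from their sum gives the limit of $v(w)$.

In the expansion of $E\,\mathrm{tr}(zz')^2$, the terms with a repeated row or column are $o(1)$ by \eqref{eq:lyap}. The others sum to
\[
\{\mathrm{tr}(xx')^2+O(N^2T+NT^2)\}\,\mathrm{tr}(WW^*)^2=\sum_j\lambda_{nj}^4+o(1).
\]
So $\lambda_1=0$ implies $\|z\|_\op=o_p(1)$. Conversely, $\lambda_{n1}=E\sum_{i,t}\phi_{1i}z_{it}\psi_{1t}\le(E\|z\|_\op^2)^{1/2}$, and $\|z\|_\op^2\le\|z\|^2$ is uniformly integrable. The same two bounds, with $x$ replaced by the matrix of ones, show that $\|w\|_\op=o_p(1)$ if and only if $NT\|W\|_\op^2\to0$. Since $\lambda_{n1}^2=\kappa NT\|W\|_\op^2$, the proof is complete.
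\end{proof}

\subsection{Interacting large lines make the variance estimate negative}

The next lemma says that any $k$ row sums can be made small, with a probability that does not depend on the dimensions, without increasing the rest of $\cV$.

\begin{lemma}\label{lem:steer}
For every $k$ and $B$ there are $\delta,c>0$ with the following property. Let $z$ have independent columns $z_t\in\mathbb R^N$, and put $\Gamma=\sum_tEz_tz_t'$. Suppose that $\|z_t\|\le\delta$ for all $t$, $\|\sum_tEz_t\|\le\delta$, $\mathrm{tr}\,\Gamma\le B$ and $\one'\Gamma\one\le B$. Then
\[
P(\cV(z)<\Delta+1)\ge c,\qquad\text{where }\ \Delta=\one'\Gamma\one-\sum_{i\le k}\Gamma_{ii}.
\]
\end{lemma}

\begin{proof}
Constants here depend only on $k$ and $B$, and $\delta\le1$. Put $R=\sum_tz_t$ and $q_t=(\one'z_t)^2-\|z_t\|^2$, so that $\cV(z)=\|R\|^2+\sum_tq_t$. We use the weight
\[
\varphi(R)=\exp\Big(-2k\sum_{i\le k}R_i^2\Big).
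\]
Jensen's inequality gives $E\varphi(R)\ge\exp(-2k(B+1))$.

Let $R^G$ be gaussian with the mean and covariance of $R$. The third derivatives of $\varphi(R)$ and $\|R\|^2\varphi(R)$ have operator norm at most $C(1+\|R\|^2)$. Replace the centered columns by gaussian vectors one at a time. By Taylor's formula, the two expectations change in total by at most $C\delta\sum_tE\|z_t\|^2\le C\delta$.

Weighting the law of $R^G$ by $\varphi$ is the same as conditioning on $R^G_i+\epsilon_i=0$ for $i\le k$, where the $\epsilon_i$ are independent $N(0,1/(4k))$. The resulting covariance is no larger than before, and its first $k$ diagonal entries are at most $1/(4k)$. The resulting mean has norm at most $(1+4kB)\delta$. Therefore
\[
E[\|R\|^2\varphi(R)]\le\Big(\frac14+\sum_{i>k}\Gamma_{ii}\Big)E\varphi(R)+C\delta .
\]
Next, $\varphi(R-z_t)$ is independent of $q_t$ and within $C\delta$ of $\varphi(R)$. Hence $\sum_t|Cov(q_t,\varphi(R))|\le C\delta$. Also $\sum_tEq_t=\one'\Gamma\one-\mathrm{tr}\,\Gamma$. For small $\delta$ we conclude that
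\[
E[(\Delta+1-\cV(z))\varphi(R)]\ge\tfrac12E\varphi(R)\ge c .
\]
The positive part of $\Delta+1-\cV(z)$ is at most $B+1+\sum_t\|z_t\|^2$, which has a bounded second moment. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Say that $v(e)$ is \emph{bounded below} if $P(v(e)<-C_0)\to0$ for some constant $C_0$.

\begin{lemma}\label{lem:nointeraction}
Let $e$ be regular, with $v(e)$ bounded below. Let $\cA=\cA_n$ be sets of row types such that $NP(\cA)$ has a finite positive limit. Draw rows $1$ and $2$ with independent types from $P(\cdot|\cA)$, and put $K_{ij}=TE[\tau(e_{i1})\tau(e_{j1})|\alpha_i,\alpha_j]$. Then
\begin{enumerate}
\item[(i)] $\max_t|e_{1t}|\wedge|e_{2t}|=o_p(1)$;
\item[(ii)] $\kappa K_{12}=o_p(1)$.
\end{enumerate}
\end{lemma}

Since the columns are i.i.d.\ given the row types, (i) is equivalent to
\begin{equation}\label{eq:nocommon}
TP(|e_{11}|\wedge|e_{21}|>\eta\mid\alpha_1,\alpha_2)=o_p(1)\quad\text{for every }\eta>0 .
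\end{equation}

\begin{proof}
Suppose that a claim fails, and pass to a subsequence along which it fails by a fixed amount and $\kappa$ converges. Put $G=xx'/T$. Its entries are bounded, $G\one=0$, and
\begin{equation}\label{eq:G}
\kappa^2\le N^{-2}\|G\|^2\le\kappa ,
\end{equation}
because the eigenvalues of $G/N$ sum to one and the largest is $\kappa$.

\medskip\noindent\textbf{Step 1: two changes of measure.}
Fix an even number $k$. Draw the types of rows $1,\dots,k$ from $P(\cdot|\cA)$ and the other row types from $P$. Place row $i$ at position $\pi(i)$, where $\pi$ is a uniform permutation. Relative to the original law, the density of the result is at most a constant times the $k$th power of the number of rows with type in $\cA$. This is bounded in $L^2$. So all $O_p$ and $o_p$ statements persist, as does the lower bound on $v$.

Given the row types, the columns $y_t$, with coordinates in their order before the permutation, are i.i.d.\ with law $\Pi$. Give $y_t$ instead the density $w_t/\Pi(w_t)$. Here $w_t\ge0$ is bounded uniformly in $n$, equals one on $\{\|y\|\le\delta_0\}$ for a fixed $\delta_0\in(0,1]$, and may depend on the row types and $\pi(1),\dots,\pi(k)$. By Lemma \ref{lem:regular}, we may restrict any event of positive probability so that $T\Pi(\|y\|^2\wedge1)$ is bounded on it. Then $\Pi(w_t)$ and $\Pi(w_t^2)$ are $1+O(1/T)$, so the likelihood ratio of all $T$ columns has a bounded second moment. Consequently $v<-C_0$ cannot have positive probability under the tilted law.

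\medskip\noindent\textbf{Step 2: a criterion for a contradiction.}
Let $E_*$ denote the tilted expectation given the row types and $\pi$. For a constant $d\ge1$, put
\[
z_{it}=d^{-1/2}x_{\pi(i)t}\,y_{it},\qquad \Gamma=\sum_tE_*z_tz_t',\qquad \Sigma=d^{-1}\sum_tE_*y_ty_t' .
\]
Then $v=d\,\cV(z)$. Suppose that there is a constant $B$, not depending on $k$ or $\delta$, with the following property. For all large even $k$ and all $\delta>0$, we can choose $d$ and the weights so that
\begin{equation}\label{eq:star}
\max_{i\le k}\Sigma_{ii}\le B,\qquad \sum_{i>k}\Sigma_{ii}\le B,\qquad Q_0:=\sum_{i\ne j\le k}\Gamma_{ij}\le-k/B
\end{equation}
with positive probability, and so that on this event $\|z_t\|\le\delta$ and $\|\sum_tE_*z_t\|=o_p(1)$.

The event \eqref{eq:star} depends only on the row types and $\pi(1),\dots,\pi(k)$. Average $Q_1:=\sum_{i,j>k}\Gamma_{ij}\ge0$ over the other positions. Each column of $x$ sums to $O(k)$ over those positions. So \eqref{eq:lin} shows that this average is at most $CB$ once $N\ge k^2$. Hence $Q_1\le2CB$ with conditional probability at least one half. Since $\Gamma$ is positive semidefinite and $\Gamma_{ii}\le C_x^2\Sigma_{ii}$,
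\[
\Delta\le Q_0+Q_1+2\Big\{Q_1\Big(Q_0+\sum_{i\le k}\Gamma_{ii}\Big)\Big\}^{1/2}\le-k/B+C\sqrt k ,
\]
where $C$ does not depend on $k$. Also $\mathrm{tr}\,\Gamma$ and $\one'\Gamma\one$ are at most $Ck$. Choose $k$ so that $-k/B+C\sqrt k+1<-C_0$, and then take $\delta$ from Lemma \ref{lem:steer}. It follows that $v<-C_0$ with positive probability, contrary to Step 1.

\medskip\noindent\textbf{Step 3: a simpler criterion when $\lim\kappa>0$.}
Suppose that $w_t$ depends on neither $t$ nor $\pi$. Then $\sum_tE_*z_t=0$, because $x\one=0$. Moreover $\Gamma_{ij}=G_{\pi(i)\pi(j)}\Sigma_{ij}$. Assume the first two bounds in \eqref{eq:star}, and assume
\begin{equation}\label{eq:energy}
\sum_{i\ne j\le k}\Sigma_{ij}^2\ge ck^2
\end{equation}
with $c$ not depending on $k$ or $\delta$. Up to $o(1)$ in total variation, $\pi(1),\dots,\pi(k)$ are independent and uniform. Under that law $Q_0$ is a degenerate weighted $U$-statistic with bounded terms. It has mean zero, variance at least $ck^2$ by \eqref{eq:G}, and fourth moment at most $Ck^4$. By H\"older's inequality its negative part has mean at least $ck$. So $Q_0\le-ck/2$ with positive probability, and \eqref{eq:star} holds with a larger $B$.

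\medskip\noindent\textbf{Step 4: proof of (i).}
If (i) fails, then for some $\eta\in(0,1)$ both rows exceed $\eta$ in absolute value in a common column, with positive probability. The two rows have tight norms, so row $1$ has $O_p(1)$ entries of this size. Replace $e$ by $-e$ if necessary. A union bound then gives $L$ such that
\[
\max_tP(e_{2t}\in[\eta,L]\mid\gamma_t)\ge c
\]
with positive probability. Enlarge $L$, independently of $k$, so that on a sub-event of positive probability the unplanted rows have total norm at most $L$. The rows are independent given the column types. So for each $k$, with positive probability some column lies in
\[
\cS=\Big\{y:\ y_1,\dots,y_k\in[\eta,L],\ \sum_{i>k}y_i^2\le L^2\Big\}.
\]
Hence $T\Pi(\cS)$ is bounded away from zero on a set of row types of positive probability. On that set, take
\[
w_t(y)=1\{\|y\|\le\eta/2\}+\frac{d\,g_t}{T\Pi(\cS)}1\{y\in\cS\},
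\]
with bounded $g_t\ge0$ specified below. For large $d$ we have $\|z_t\|\le C_xL\{(k+1)/d\}^{1/2}\le\delta$. Put $\Sigma^\cS=\Pi(yy'|\cS)$. Then
\[
\Sigma=\Big(T^{-1}\sum_tg_t+o(1)\Big)\Sigma^\cS+\Sigma^0 ,
\]
where $\Sigma^0$ comes from the small columns, is positive semidefinite, and has trace $O(1/d)$ for fixed $k$. Also $\Sigma^\cS_{ij}\in[\eta^2,L^2]$ for $i,j\le k$, and $\sum_{i>k}\Sigma^\cS_{ii}\le L^2$.

If $\lim\kappa>0$, take $g_t=1$. For large $d$, Step 3 applies.

If $\kappa\to0$, write $X_i(t)=x_{\pi(i)t}$, and write $\langle\cdot\rangle$ for the average over $t$. Take
\[
g_t=\prod_{j=1}^{k/2}\big\{1-C_x^{-2}X_{2j-1}(t)X_{2j}(t)\big\}.
\]
Suppose that $F$ is a bounded vector determined by at most $k$ positions other than $\pi(i)$. Conditioning on those positions gives $E\langle X_iF\rangle^2\le C\kappa\to0$. So, after expanding $g$, every monomial in which some $X_i$ appears exactly once has an average that vanishes in $L^2$. This yields
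\[
\langle g\rangle=1+o_p(1),\qquad \max_{i\le N}E\langle gX_i\rangle^2\to0 .
\]
The first relation gives the first two bounds in \eqref{eq:star}. The second shows that the contribution of $\cS$ to $\sum_tE_*z_t$ is $o_p(1)$, since its $i$th coordinate is $d^{1/2}\Pi(y_i|\cS)\{\langle gX_i\rangle+O(1/T)\}$. The small columns contribute $O(T^{-1/2})$, because $x\one=0$ and $\Pi(w_t)=1+O(1/T)$.

The same expansion shows that $\langle gX_iX_{i'}\rangle=o_p(1)$ for distinct $i,i'\le k$, unless $\{i,i'\}=\{2j-1,2j\}$. For such a pair it equals $-C_x^{-2}\langle X_{2j-1}^2X_{2j}^2\rangle+o_p(1)$. Therefore
\[
Q_0\le-2\eta^2C_x^{-2}\sum_{j\le k/2}\langle X_{2j-1}^2X_{2j}^2\rangle+O(1/d)+o_p(1).
\]
Each summand lies in $[0,C_x^4]$. Its mean is $T^{-1}\sum_t(N^{-1}\sum_ix_{it}^2)^2+o(1)\ge1+o(1)$. So the sum is at least $k/4$ with positive probability, and \eqref{eq:star} holds for large $d$. This proves (i).

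\medskip\noindent\textbf{Step 5: proof of (ii).}
We have $K_{12}^2\le\rho(\alpha_1)\rho(\alpha_2)=O_p(1)$. So if (ii) fails, then $\lim\kappa>0$, and for some $L$ the mean of $K_{12}^2$ given $\rho(\alpha_1),\rho(\alpha_2)\le L$ is bounded away from zero. For each $k$ it follows that, with positive probability, all planted types satisfy $\rho\le L$ and $\sum_{i\ne j\le k}K_{ij}^2\ge ck^2$. The variable $T\Pi(1\wedge\sum_{i>k}y_i^2)$ is independent of the planted types and tight uniformly in $k$.

Take $d=1$ and $w_t=1\{\|y\|\le\delta_0\}$, with $\delta_0=1\wedge(\delta/C_x)$. Then $\|z_t\|\le\delta$, and the first two bounds in \eqref{eq:star} hold on a sub-event of positive probability. For distinct $i,j\le k$ and any $\eta>0$,
\[
T\Pi\big(|\tau(y_i)\tau(y_j)|;\|y\|>\delta_0\big)\le\eta\,T\Pi(\|y\|>\delta_0)+T\Pi(|y_i|\wedge|y_j|>\eta).
\]
By \eqref{eq:nocommon} the left side is $o_p(1)$. Hence $\Sigma_{ij}=K_{ij}+o_p(1)$, so \eqref{eq:energy} holds and Step 3 applies.
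\end{proof}

\subsection{The remaining limit laws}

Call a law on $\mathbb R^2$ \emph{admissible} if it is the law of
\[
(S,V)=\Big(\sum_j\lambda_j\xi_j\zeta_j,\ \sum_j\lambda_j^2(\xi_j^2+\zeta_j^2-1)\Big)+(S_1,V_1).
\]
Here $\sum_j\lambda_j^2<\infty$, the two pairs are independent, and for real $\vartheta$ and $h\ge0$,
\begin{equation}\label{eq:LK}
\log E\exp(\ii\vartheta S_1-hV_1)=\ii\vartheta b-\Big(\frac{\vartheta^2}2+h\Big)\sigma^2+\int\big\{\exp(\ii\vartheta y-hy^2)-1-\ii\vartheta\tau(y)\big\}\nu(dy)
\end{equation}
with a L\'evy measure $\nu$. Thus $S_1$ is infinitely divisible, and $V_1$ is $\sigma^2$ plus the sum of its squared jumps. Admissible laws are closed under convolution.

\begin{lemma}\label{lem:limits}
If $e$ is regular and $v(e)$ is bounded below, then $(s(e),v(e))$ converges along a subsequence to an admissible law.
\end{lemma}

\begin{proof}
A \emph{Poisson pair} is $(\sum_jR_j,\sum_jR_j^2)$, summed over a Poisson number of i.i.d.\ variables. Write $e\leadsto e^0$ if the law of $(s(e),v(e))$ is within $o(1)$, in the bounded Lipschitz metric, of the law of $(s(e^0),v(e^0))$ plus an independent Poisson pair. This relation is transitive.

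\medskip\noindent\textbf{Step 1: removing large lines.}
Let $NP(\cA)=O(1)$, and let $e^0$ be the array with row types drawn from $P(\cdot|\cA^c)$. Its law is that of $e$ conditioned on an event of positive probability. So it is regular, and $v(e^0)$ is bounded below. We claim that $e\leadsto e^0$. It suffices to treat subsequences along which $\kappa$ converges and $NP(\cA)$ has a positive limit.

Construct $e$ from $e^0$ by replacing each row, with probability $P(\cA)$, by a new row with type from $P(\cdot|\cA)$. The deleted rows have norm $o_p(1)$. Up to $o(1)$ in total variation, the number of new rows is Poisson and their positions $I_j$ are i.i.d.\ uniform. Let $Z_j\in\mathbb R^T$ be the $j$th new row multiplied entrywise by row $I_j$ of $x$, and put $R_j=\one'Z_j$. Given $\gamma$, the $Z_j$ are i.i.d.\ and independent of $e^0$. Up to $o_p(1)$,
\[
s(e)=s(e^0)+\sum_jR_j,\qquad v(e)=v(e^0)+\sum_jR_j^2+\sum_{j\ne j'}Z_j'Z_{j'}+2\sum_jZ_j'\tilde r(e^0).
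\]

Condition on the types and positions of two new rows, whose unweighted entries we denote by $e_{1t}$ and $e_{2t}$. By Lemma \ref{lem:nointeraction}(i), applying $\tau$ to these entries changes $Z_1'Z_2$ by $o_p(1)$. After that change its conditional mean is $G_{I_1I_2}K_{12}$, which is $o_p(1)$ by \eqref{eq:G} and Lemma \ref{lem:nointeraction}(ii). Its conditional variance is $o_p(1)$, because \eqref{eq:nocommon} and the tightness of $\rho$ give
\begin{equation}\label{eq:third}
TE\big[\tau(e_{11})^2|\tau(e_{21})|+|\tau(e_{11})|\tau(e_{21})^2\,\big|\,\alpha_1,\alpha_2\big]=o_p(1).
\end{equation}
Thus $Z_1'Z_2=o_p(1)$. For each $L$, the matrix $E[Z_1Z_1';\|Z_1\|\le L\mid\gamma]$ therefore has mean squared Frobenius norm $E[(Z_1'Z_2)^2;\|Z_1\|,\|Z_2\|\le L]\to0$. Since $\|\tilde r(e^0)\|=O_p(1)$, conditional independence gives $Z_1'\tilde r(e^0)=o_p(1)$.

It remains to decouple the $R_j$ from $\gamma$. Condition again on the two types and positions. The variables $\exp(\ii\vartheta_1Z_{1t})$ and $\exp(\ii\vartheta_2Z_{2t})$ have means $1+O_p(T^{-1/2})$. The mean of their product minus the product of their means, call it $c_t$, is $O_p(1/T)$. Both bounds are uniform in $t$. So the joint characteristic function of $(R_1,R_2)$ is the product of the marginal ones times $\exp(\sum_tc_t+o_p(1))$. Taylor's formula and \eqref{eq:third} give
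\[
\sum_tc_t=-\vartheta_1\vartheta_2G_{I_1I_2}K^c_{12}+o_p(1),\qquad K^c_{12}=T\,Cov(\tau(e_{11}),\tau(e_{21})\mid\alpha_1,\alpha_2).
\]
Both $K^c$ and $K-K^c$ are positive semidefinite kernels. Hence, on $\{\rho\le L\}^2$, the $L^2$ norm of $K^c$ is at most that of $K$. It follows that $\sum_tc_t=o_p(1)$, so $R_1$ and $R_2$ are asymptotically independent. For bounded continuous $F$, this gives $Var(E[F(R_1)|\gamma])=Cov(F(R_1),F(R_2))\to0$. The claim follows.

Apply the claim to $\{\rho>\delta\}$, and then its transpose to $\{\tilde\rho>\delta\}$, as Lemma \ref{lem:regular} permits. The resulting array is regular, and its functions $\rho,\tilde\rho$ are at most $2\delta$ for large $n$. In the above coupling its norm is at most $\|e\|+o_p(1)$. Letting $\delta=\delta_n\to0$ slowly, we obtain $e\leadsto e^1$, where $e^1$ is regular and has $\rho,\tilde\rho\le2\delta_n$.

\medskip\noindent\textbf{Step 2: removing large cells.}
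Fix $\eta\in(0,1)$. Call a cell large if $|e^1_{it}|>\eta$, and let $e^\eta$ be $e^1$ with its large cells set to zero. The expected number of large cells is bounded by Lemma \ref{lem:regular}, so $e^\eta$ is regular. Condition on $(\alpha_i,\gamma_t,\varepsilon_{it})$. The rest of row $i$ and column $t$ contains a large cell with probability $O(\delta_n)$. In $x\circ e^\eta$, the rest of each of these lines has expected squared norm $O(\delta_n)$. Its sum has second moment $O(\delta_n)$, because the lines of $x$ sum to zero. Writing $z=x\circ e^1$, we conclude that
\[
(s(e^1),v(e^1))=(s(e^\eta),v(e^\eta))+\sum_{\text{large cells}}(z_{it},z_{it}^2)+o_p(1).
\]

We decouple the last sum by the method of \citet{Chen}. Put $\chi_{it}=\exp(\ii\vartheta_1z_{it}+\ii\vartheta_2z_{it}^2)-1$ for large cells, and $\chi_{it}=0$ otherwise. For $h\in[0,1]$, put
\[
\Psi(h)=E\Big[\exp\{\ii\vartheta_1s(e^\eta)+\ii\vartheta_2v(e^\eta)\}\prod_{i,t}(1+h\chi_{it})\Big].
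\]
All factors have modulus at most one. In the $(i,t)$ term of $\Psi'(h)$, set row $i$ and column $t$ to zero in the expression that multiplies $\chi_{it}$. The result is independent of $\chi_{it}$. By the preceding bounds, the change is $o(1)$ in mean, both unconditionally and given that the cell is large, uniformly in $i,t,h$. Hence $\Psi'=(\sum_{i,t}E\chi_{it})\Psi+o(1)$, and
\[
\Psi(1)=\Psi(0)\exp\Big(\sum_{i,t}E\chi_{it}\Big)+o(1).
\]
The exponential is the characteristic function of a Poisson pair, so $e^1\leadsto e^\eta$.

\medskip\noindent\textbf{Step 3: the limit.}
Letting $\eta\to0$ slowly gives $e\leadsto e^2$ with $e^2$ light. The accompanying Poisson pairs are tight. Let $\nu_n$ be their jump intensities. By the convergence criterion for infinitely divisible laws \citep[Theorem 8.7]{Sato}, along a subsequence $\int\tau\,d\nu_n$ converges and the measures $\tau^2\nu_n$ converge weakly. The Poisson pairs therefore converge to a law of the form \eqref{eq:LK}. Lemma \ref{lem:light} applied to $e^2$ completes the proof.
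\end{proof}

\begin{lemma}\label{lem:rigid}
Let $(S_n,V_n)$ converge in distribution to an admissible pair $(S,V)$. If $P(V_n>0)\to1$ and $S_n/V_n^{1/2}\dto N(0,1)$, then all $\lambda_j$ vanish, $\nu=0$ and $b=0$.
\end{lemma}

\begin{proof}
We have $V\ge0$. Suppose first that $P(V=0)>0$. Then all $\lambda_j$ vanish, since otherwise $V$ has no atoms. Also $\sigma=0$ and $\nu$ is finite, so $S$ is a constant plus the sum of its jumps. The constant is zero, since otherwise the ratio diverges on the event of no jump. Then $\nu=0$, since otherwise the event of exactly one jump gives the limiting ratio an atom in $\{-1,1\}$. This proves the lemma in this case.

Now suppose that $V>0$ almost surely, so that $S/V^{1/2}$ is standard normal. For $h>0$, put $L(h)=E\exp(-hV)$, and let $E_h$ be the expectation under the density $\exp(-hV)/L(h)$. Under $E_h$ the two pairs in the definition of $(S,V)$ remain independent. The variables $\xi_j,\zeta_j$ are independent $N(0,1-p_j)$, where $p_j=2h\lambda_j^2/(1+2h\lambda_j^2)$. The L\'evy measure becomes $\exp(-hy^2)\nu(dy)$, so the variance of $S_1$ equals $E_hV_1$. Therefore
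\[
E_h[S^2-V]=(E_hS_1)^2+\sum_j\lambda_j^2\{(1-p_j)^2-2(1-p_j)+1\}=(E_hS_1)^2+\sum_j\lambda_j^2p_j^2 .
\]
On the other hand,
\[
0=E[S^2/V]-1=\int_0^\infty L(h)E_h[S^2-V]\,dh .
\]
Hence all $\lambda_j$ vanish, and $E_hS=0$ for almost every $h$. The fourth cumulant of $S$ and the variance of $V$ under $E_h$ now both equal $k_4(h)=\int y^4\exp(-hy^2)\nu(dy)$. So $E_h[S^4-3V^2]=-2k_4(h)$, and
\[
0=E[S^4/V^2]-3=-2\int_0^\infty hL(h)k_4(h)\,dh .
\]
Thus $\nu=0$, and then $b=E_hS=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:split}}

Call the condition in Corollary \ref{cor:split} condition (e).

\medskip\noindent\textbf{Reduction to the demeaned errors.}
We have $\hat\beta_1-\beta_1=s(\ddot u)/(NT)$ and $\hat V=v(\hat u)/(NT)^2$. Lemma \ref{lem:perm}(i) applies with any demeaned regressor in place of $x$, so $\hat\beta-\beta=O_p(\|\ddot u\|/(NT))$. The entries of $\hat u-\ddot u$ are uniformly of this order. Hence
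\begin{equation}\label{eq:resid}
\|\hat u-\ddot u\|=o_p(\|\ddot u\|),\qquad v(\hat u)=v(\ddot u)+o_p(\|\ddot u\|^2).
\end{equation}

Each of (a)--(e) implies $P(\ddot u\ne0)\to1$. We may therefore rescale $u$ so that $1$ is a median of $\|\ddot u\|$. We show that each of (a)--(e) implies
\begin{equation}\label{eq:goal}
s(\ddot u)\dto N(0,1),\qquad v(\ddot u),\ \|\ddot u\|,\ \|x\circ\ddot u\|\pto1,\qquad \|\ddot u^*\|,\ \|x\circ\ddot u\|_\op,\ \kappa\|\ddot u\|_\op^2\pto0 .
\end{equation}
By \eqref{eq:resid}, this in turn implies all of (a)--(e), with a common $\sigma_n$ in (b) and (c). It suffices to prove \eqref{eq:goal} along a further subsequence of an arbitrary subsequence.

\medskip\noindent\textbf{Tightness.}
Under (d), $\|x\circ\ddot u^*\|\le\|x\circ\ddot u\|_\op=o_p(\|\ddot u\|)$. Lemma \ref{lem:perm}(ii) then gives
\begin{equation}\label{eq:noline}
\|\ddot u^*\|=o_p(\|\ddot u\|).
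\end{equation}
This also holds under (e).

Suppose that $\|\ddot u\|$ is not tight, and consider the events of Lemma \ref{lem:scale}. They contradict \eqref{eq:noline}, and hence (d) and (e). On them $|t_n|\to1$ in probability, which contradicts (a). On them also $|s(\ddot u)|$ and $v(\hat u)$ diverge, whereas both are $O_p(1)$ on $\{\|\ddot u\|\le1\}$. This contradicts (b) and (c). So $\|\ddot u\|$ is tight in every case. By Lemma \ref{lem:regular}, we may replace $\ddot u$ by a regular array $e$.

\medskip\noindent\textbf{Under (a), (b) or (c), the limit of $s(e)$ is normal or constant.}
This is immediate under (b). Under (a) or (c), $v(e)$ is bounded below, and Lemma \ref{lem:limits} gives an admissible limit. Under (a), Lemma \ref{lem:rigid} shows that all $\lambda_j$ and $\nu$ vanish. Under (c), $V$ is constant, which forces the same conclusion.

\medskip\noindent\textbf{Such a limit excludes large lines.}
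Suppose that $\|\ddot u^*\|>c$ with positive probability. By Lemma \ref{lem:perm}(ii), after transposing if necessary, there is $\eta>0$ such that the column sums $C_t=\tilde r_t(e)$ satisfy $\max_t|C_t|>\eta$ with positive probability. Given the row types $\alpha$, the $C_t$ are independent. For any $\epsilon>0$ and $\delta\in(0,1)$,
\[
\max_tP(|C_t|>\epsilon\mid\alpha)\le\Pi(\|y\|>\delta)+\epsilon^{-4}\sum_tE[C_t^4;\|e_{\cdot t}\|\le\delta\mid\alpha].
\]
The first term is $O_p(1/T)$. By \eqref{eq:lin}, the sum has average at most $C\delta^2T\Pi(\|y\|^2\wedge1)$ over permutations of the rows. So the left side is $o_p(1)$. Moreover, $\sum_tP(|C_t|>\eta\mid\alpha)\ge c$ with positive probability.

The conditional laws of $s(e)=\sum_tC_t$ form a tight sequence of random measures. Take a limit in distribution. By the classical convergence criterion for sums of uniformly small independent variables \citep[Section 25]{GK}, the limit is almost surely infinitely divisible, and its L\'evy measure is non-zero with non-zero probability. An infinitely divisible law with a non-zero L\'evy measure does not integrate $\exp(cy^2)$ for any $c>0$ \citep[Theorem 26.1]{Sato}. The limit law of $s(e)$ is the mean of the limiting random measure, so it cannot be normal or constant. Together with \eqref{eq:noline}, this shows that $\|e^*\|=o_p(1)$ under each of (a)--(e).

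\medskip\noindent\textbf{Conclusion.}
By Lemma \ref{lem:regular}, there are $\delta_n\to0$ such that, with probability tending to one, all $|e_{it}|$, $\rho(\alpha_i)$ and $\tilde\rho(\gamma_t)$ are at most $\delta_n$. Set to zero the entries for which one of these bounds fails. The resulting array is light, so Lemma \ref{lem:light} applies. The median normalization gives $\omega=1$.

Under (d) or (e), the last assertion of that lemma gives $\lambda_1=0$. Under (a), (b) or (c), the limit of $s(e)$ integrates $\exp(cy^2)$ for some $c>0$. By Jensen's inequality so does the law of $\lambda_1\xi_1\zeta_1$, which again forces $\lambda_1=0$. Lemma \ref{lem:light} now yields \eqref{eq:goal}. \qed

\section{Proof of Theorem \ref{thm:mean}}

\noindent\textbf{Decomposition.}
Put $A_i=Ta_i$ and $\tilde A_t=N\tilde a_t$. Let $V_A$ and $V_{\tilde A}$ be their sums of squared deviations from their sample means. Put
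\[
S_a=\sum_iA_i+\sum_t\tilde A_t,\qquad V_a=V_A+V_{\tilde A},\qquad S_e=\sum_{i,t}e_{it}.
\]
Let $S=NT(\hat\theta-\theta)$ and $V=(NT)^2\hat V_\theta$. Averaging over sign changes shows that $S_e$, $\|e\one\|$ and $\|e'\one\|$ are $O_p(\|e\|)$. By independence and \eqref{eq:comb}, the cross term $\sum_i(A_i-\bar A)(e\one)_i$ is $O_p(N^{-1/2}V_A^{1/2}\|e\|)$, and similarly for columns. Expanding $V$ therefore gives
\begin{equation}\label{eq:decomp}
S=S_a+S_e,\qquad V=V_a+\cV(e)+o_p(V_a+\|e\|^2).
\end{equation}

Choose vectors of signs $p$ and $q$ whose sums are at most one in absolute value. Let $x$ be $pq'$, demeaned and normalized, so that $\max_{i,t}|x_{it}-p_iq_t|\to0$. The matrix $u=pq'\circ e$ has the law of $e$. Sign symmetry gives $\|u-\ddot u\|=o_p(\|e\|)$. It also shows that the norm, the total and the vectors of line sums of $(x-pq')\circ u$ are $o_p(\|e\|)$. By Lemma \ref{lem:perm},
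\[
\|\ddot u\|=\|e\|(1+o_p(1)),\qquad S_e=s(\ddot u)+o_p(\|e\|),\qquad \cV(e)=v(\ddot u)+o_p(\|e\|^2).
\]
So the preceding results apply to $(S_e,\cV(e))$.

For the additive part we use the classical theory of i.i.d.\ triangular arrays \citep[Sections 25 and 28]{GK}. The sum $\sum_iA_i$ is tight after centering if and only if $V_A$ is tight. In that case, the joint subsequential limits of the centered sum and $V_A$ have the form \eqref{eq:LK}. The same holds for $\tilde A$.

\medskip\noindent\textbf{Sufficiency.}
Rescale so that $S\dto N(0,1)$. Since $S_e$ is symmetric and independent of $S_a$, both are tight. By Cram\'er's decomposition theorem, along a subsequence $S_e\dto N(0,\omega^2)$ and $S_a\dto N(0,1-\omega^2)$. Then $V_a\pto1-\omega^2$ by \eqref{eq:LK}. Lemma \ref{lem:perm}(ii) shows that $\|e\|=O_p(1)$, and that $\|e\|=o_p(1)$ if $\omega=0$. So $\cV(e)\pto\omega^2$, by Lemma \ref{lem:perm}(i) if $\omega=0$ and by Theorem \ref{thm:main} if $\omega>0$. Thus $V\pto1$.

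\medskip\noindent\textbf{Necessity.}
Suppose that $P(V>0)\to1$ and $S/V^{1/2}\dto N(0,1)$. Choose medians of $V_A$, $V_{\tilde A}$ and $\|\ddot u\|^2$. By independence and \eqref{eq:decomp}, the largest is eventually positive. Rescale so that it equals one. Tightness of the ratio gives $S_a^2=O_p(V_a+\|e\|^2)$. Restricting to the independent event $\{\|\ddot u\|\le1\}$ yields
\begin{equation}\label{eq:Sa}
S_a^2=O_p(1+V_a).
\end{equation}

If $\|\ddot u\|$ is not tight, intersect the events of Lemma \ref{lem:scale} with the independent event $\{V_a\le2\}$. On the intersection $S^2/V\to1$ in probability, which is impossible.

If $V_A$ is not tight, the second paragraph of the proof of Lemma \ref{lem:scale} gives $A_0$ and $\Lambda\to\infty$ satisfying \eqref{eq:center} and \eqref{eq:outlier}, with $A_1-A_0=o_p(1)$. Consider the event on which $\sum_{i\ge2}(A_i-A_0)^2\le4$, $V_{\tilde A}\le1$ and $\|\ddot u\|\le1$. On it, \eqref{eq:Sa} gives $S-(A_1-A_0)=O_p(1)$. Neither this variable nor the event involves $A_1$. So the bound persists if we also condition on $|A_1-A_0|>\Lambda$. Take the disjoint union over the $N$ possible positions of the outlier. This union has positive probability, and on it $S^2/V\to1$ in probability by \eqref{eq:decomp}. This is again impossible. The same argument applies to $V_{\tilde A}$.

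Hence $V_a$, $\|e\|$ and $S_a$ are tight. The event $\{V_a\le2\}$ has probability at least $1/4$ and is independent of $e$. So $P(V>0)\to1$ implies $P(\cV(e)<-3)\to0$. By Lemmas \ref{lem:regular} and \ref{lem:limits} and independence, $(S,V)$ converges along a subsequence to an admissible law. Lemma \ref{lem:rigid} identifies the limit as $(\sigma\xi_0,\sigma^2)$.

If $\sigma=0$, then $V_a=o_p(1)$ and $S_e=o_p(1)$. Lemma \ref{lem:perm}(ii) then gives $\|\ddot u\|=o_p(1)$, which contradicts the choice of scale. So $\sigma>0$. Every subsequence thus has a further subsequence along which $V$ divided by its median tends to one in probability. The theorem follows, with $\sigma_n^2$ a median of $\hat V_\theta$. \qed

\end{document}
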